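\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{On $L_p$-theory for the Zakai equation with state-dependent jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Zakai equation for a signal and an observation with common jumps of order $\alpha\in(0,2)$ is studied. The coefficients depend on the space variable, and the jump maps need not be invertible. If the coefficients are bounded and measurable and the unobserved noise is nondegenerate, every measure-valued solution has a density in $L_p$ for some $p>1$. For uniformly continuous coefficients the critical exponent $p$ is identified in terms of the Kakeya maximal function in $\R^{d+1}$. It equals $1+(1+\alpha)/d$ if $\alpha\ge1/\sqrt2$ or $d=1$. The validity of this formula for all $\alpha$ is equivalent to the Kakeya maximal conjecture.
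\end{abstract}

\section{Introduction}

Fix $\alpha\in(0,2)$ and a filtered probability space $(\Omega,\mathcal F,\mathbb F,\PP)$ whose filtration is complete and right-continuous. Let $\nu^1_t,\nu^2_t$ be predictable families of L\'evy measures on $\R^m$. Let $q(dt,dy)$ be the difference between an adapted point measure and its compensator $\nu^2_t(dy)dt$.

On $E=[0,T]\times\R^d$ we study the stochastic integro-differential equation
\begin{equation}\label{zak}
d\pi_t(\varphi)=\pi_t(A_t\varphi)\,dt+\int\pi_{t-}\big(\varphi(\cdot+\sigma(t,\cdot)y)-\varphi\big)\,q(dt,dy)
\end{equation}
for a random probability measure $\pi_t$ on $\R^d$. Here $\pi_t(\varphi)=\int\varphi\,d\pi_t$ and
\begin{align*}
A_t\varphi(x)=(b,D\varphi(x))&+\int\big[\varphi(x+\theta y)-\varphi(x)-\chi(y)(\theta y,D\varphi(x))\big]\nu^1_t(dy)\\
&+\int\big[\varphi(x+\sigma y)-\varphi(x)-\chi(y)(\sigma y,D\varphi(x))\big]\nu^2_t(dy),
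\end{align*}
with $\chi(y)=1_{\alpha>1}+1_{\alpha=1}1_{|y|\le1}$. The vector $b=b(t,x)$ and the $d\times m$ matrices $\theta=\theta(t,x)$, $\sigma=\sigma(t,x)$ are bounded. They are jointly measurable for the predictable $\sigma$-algebra in $(t,\omega)$ and the Borel $\sigma$-algebra in $x$.

Equation (\ref{zak}) is the Zakai equation of the following filtering problem. Let $Z$ and $Y$ be independent pure jump L\'evy processes with L\'evy measures $\nu^1$ and $\nu^2$, whose jumps are compensated with the weight $\chi$. The signal satisfies
\begin{equation}\label{sig}
dX_t=b(t,X_{t-})dt+\theta(t,X_{t-})dZ_t+\sigma(t,X_{t-})dY_t,
\end{equation}
and $Y$ is observed. Then $\pi_t=\PP(X_t\in\cdot\,|\,\mathcal F^Y_t)$ solves (\ref{zak}). The basic questions are whether $\pi_t$ has a density $u(t,x)$, and to which $L_p$-spaces this density belongs.

Mikulevicius and Pragarauskas \cite{MP} solved the model problem with coefficients independent of $x$, in fractional Sobolev spaces and for all $p\ge2$. Without free terms it corresponds to $\theta=\sigma=-\mathrm{Id}$. An observed jump then merely translates the solution, and this can be undone by a random shift of $x$.

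When $\sigma$ depends on $x$, an observed jump pushes $\pi_{t-}$ forward by the map $x\mapsto x+\sigma(t,x)y$. Equations with variable jump maps were treated in $L_2$ in \cite{Da,LM} and in $L_p$ in \cite{GW,DGG}. These works allow degenerate noise, but need regular coefficients and invertible jump maps. For example, Davie, Germ and Gy\"ongy \cite{DGG} obtain a filtering density in $L_p$, $p\ge2$, if the initial density is in $L_p$, the coefficients are Lipschitz, and the jump maps are $C^1$ and uniformly bi-Lipschitz. For a stable observation, invertibility fails in general even if $\sigma\in C_0^\infty$.

More is known about the unconditional law of $X_t$, for which $L_p$-bounds are estimates of Krylov's type. Chen and Zhang \cite{CZ} proved such an estimate for uniformly continuous matrix coefficients. Hao and Zhang \cite{HZ2} recently proved one for kinetic pure jump It\^o processes with no continuity assumption. Their jump intensity is even, comparable to a fixed symmetric stable measure, and asymptotically homogeneous at the origin. Some structure is necessary: by \cite{JX}, the estimate fails for general measurable kernels comparable to $|y|^{-d-\alpha}$. A bound for the mean $\E\pi_t$ does not give a density for $\pi_t$.

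In this paper we drop the invertibility of the jump maps and assume instead that the unobserved noise is nondegenerate. We show that the filtering density exists, and lies in $L_p$ for some $p>1$, for all bounded measurable coefficients. For uniformly continuous coefficients we determine the critical exponent. In contrast to the model problem it is finite, even for isotropic noises and smooth coefficients.

The reason is focusing. With probability of order $r$, an observed jump can compress a unit mass into a ball of radius $r$, where it stays for a time of order $r^\alpha$. This contributes $r^{1+\alpha-d(p-1)}$ to $\E\int_Eu^p$ and suggests the exponent $1+(1+\alpha)/d$. Whether a general family of lines $z\mapsto x+z\sigma(t,x)e$ can concentrate mass more strongly is exactly the Kakeya maximal problem in $\R^{d+1}$.

The proof applies It\^o's formula to a negative Besov norm of $\pi_t$, written through the Poisson extension. For measurable coefficients we use an idea from the recent proofs of the kinetic Aleksandrov estimate \cite{Lo,HZ1}, also used in \cite{HZ2}. The gradient of a mollified coefficient is controlled by a convex function of two solutions of an auxiliary equation, and its contribution is small as $p\downarrow1$ (Lemma \ref{lgam}(i)). The new steps concern the nonlinear term produced by the observed jumps. Proposition \ref{small} is a one-sided estimate for small jumps. Proposition \ref{large} sums the Kakeya inequality over all scales with an arbitrarily small loss in the exponent.

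The results are stated in Section 2, and Section 3 contains auxiliary estimates. Small and large jumps are treated in Sections 4 and 5. The $L_p$-estimates are proved in Section 6 and their sharpness in Section 7.

\section{Notation, function spaces and main results}

\subsection{Notation}

We write $(\cdot,\cdot)$ for the Euclidean inner product, $D$ for the gradient in $x$, $|f|_p$ for the norm of $L_p(\R^d)$, and $p'=p/(p-1)$. Matrices carry the operator norm. The uniform probability density on $\{|x|\le r\}$ is denoted by $\beta_r$, and the Poisson kernel by $P_r(x)=c_d\,r(r^2+|x|^2)^{-(d+1)/2}$. For $a_0,a_1\ge0$ we set
\[
H(a_1,a_0)=a_1^p-a_0^p-pa_0^{p-1}(a_1-a_0)\ge0 .
\]
Positive constants $C,c$ may change from line to line.

\subsection{Function spaces and the Kakeya exponent}

For $p>1$ and a probability measure $\mu$ on $\R^d$ (or its density) put
\[
\Psi(\mu)=\int_0^1r^{\alpha-1}|P_r*\mu|_p^p\,dr .
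\]
This is the usual semigroup expression for the $p$-th power of the norm in the Besov space $B^{-\alpha/p}_{pp}$. We have $\Psi(\rho)\le|\rho|_p^p/\alpha$. If $p<1+\alpha/d$, then $\Psi$ is bounded on the set of all probability measures.

The \emph{Kakeya maximal conjecture} in $\R^{d+1}$ asserts that for $p\ge1+1/d$ and every $\epsilon>0$,
\begin{equation}\tag{$K_p$}
\Big|\sum_j1_{T_j}\Big|_{L_p(\R^{d+1})}\le C(\epsilon)\,\delta^{-d+(d+1)/p-\epsilon}\Big(\sum_j|T_j|\Big)^{1/p}
\end{equation}
for all tubes $T_j$ of length $1$ and radius $\delta$ with $\delta$-separated directions. The case $p=1+1/d$ implies the others.

We use a related maximal operator. For $f$ on $[1,2]\times\R^d$ and $0<\delta<1$ let
\[
\mathcal M_\delta f(x)=\sup_{|v|\le1}\int_1^2\big(\beta_\delta*|f(z,\cdot)|\big)(x+zv)\,dz .
\]
Let $\kappa(p)\ge0$ be the infimum of those $\kappa$ for which the norm of $\mathcal M_\delta$ from $L_{p'}([1,2]\times\R^d)$ to $L_{p'}(\R^d)$ is $O(\delta^{-\kappa/p})$. Set
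\[
p_\alpha=\sup\{p>1:\kappa(p)<\alpha\},\qquad p^*_\alpha=1+\frac{1+\alpha}{d}.
\]
By Lemma \ref{lkak} below, $1+\alpha/d\le p_\alpha\le p_\alpha^*$.

\subsection{Main results}

Fix $K\ge1$. The following conditions are required for all $\omega,t,x$.

\medskip\noindent\textbf{Assumption A.} (i) $|b|,|\theta|,|\sigma|\le K$, and $b=0$ if $\alpha<1$.

(ii) There is a measure $\Sigma$ of mass at most $K$ on the unit sphere of $\R^m$ such that
\[
\nu^i_t(B)\le\int\!\!\int_0^\infty1_B(ze)\frac{dz}{z^{1+\alpha}}\,\Sigma(de),\qquad i=1,2,
\]
for Borel sets $B$. If $\alpha=1$, then also $|\int_{r<|y|\le1}y\,\nu^i_t(dy)|\le K$ for $0<r<1$.

(iii) For $0<r\le1$ and $\xi\in\R^d$,
\[
\int_{|y|\le r}(\theta y,\xi)^2\nu^1_t(dy)\ge K^{-1}r^{2-\alpha}|\xi|^2 .
\]

\noindent\textbf{Assumption B$(\varepsilon,h)$.} If $|x-x'|\le h$, then
\[
|\theta(t,x)-\theta(t,x')|+|\sigma(t,x)-\sigma(t,x')|+1_{\alpha=1}|b(t,x)-b(t,x')|\le\varepsilon .
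\]

\begin{remark}
The L\'evy measures may be random, nonsymmetric and singular. They include the kernels of \cite{MP}, and A(iii) follows from the superparabolicity condition used there. Coefficients that are uniformly continuous in $x$, uniformly in $(t,\omega)$, satisfy B$(\varepsilon,h)$ for each $\varepsilon>0$ with some $h>0$.
\end{remark}

\begin{definition}
A \emph{solution} of (\ref{zak}) is an adapted process $\pi_t$, c\`adl\`ag in the space of probability measures with the weak topology, such that for every $\varphi\in C_b^2(\R^d)$ the integral form of (\ref{zak}) holds a.s.\ on $[0,T]$. It \emph{has the density} $u$ if $\pi_t(dx)=u(t,x)dx$ for almost all $(t,\omega)$.
\end{definition}

The first result needs no regularity of the coefficients or of $\pi_0$.

\begin{theorem}\label{t1}
Let Assumption \emph{A} hold. There is $p=p(\alpha,d,m,K)>1$ such that every solution of \emph{(\ref{zak})} has a density $u$, and
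\[
\E\int_0^T|u(t)|_p^p\,dt\le C(\alpha,d,m,K,T).
\]
\end{theorem}

The same proof gives a conditional Krylov estimate for It\^o processes.

\begin{corollary}\label{cito}
Let $(Z,Y)$ be an $\mathbb F$-L\'evy process as in the introduction. Let $dX_t=b_tdt+\theta_tdZ_t+\sigma_tdY_t$, where $X_0$ is $\mathcal F_0$-measurable, $b,\theta,\sigma$ are $\mathbb F$-predictable, and Assumption \emph{A} holds. Then the conclusion of Theorem \ref{t1} is true for $\pi_t=\PP(X_t\in\cdot\,|\,\mathcal F^Y_t)$. In particular, for every $\mathbb F^Y$-progressive random field $f\ge0$,
\[
\E\int_0^Tf(t,X_t)\,dt\le C\Big(\E\int_0^T|f(t)|_{p'}^{p'}\,dt\Big)^{1/p'}.
\]
\end{corollary}

For continuous coefficients we obtain the full range of exponents.

\begin{theorem}\label{t2}
Let $1<p<p_\alpha$. There is $\varepsilon=\varepsilon(\alpha,d,m,K,p)>0$ with the following property. Let Assumptions \emph{A} and \emph{B}$(\varepsilon,h)$ hold for some $h>0$. Then every solution of \emph{(\ref{zak})} has a density $u$, and
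\begin{equation}\label{main}
\sup_{t\le T}\E\Psi(\pi_t)+\E\int_0^T|u(t)|_p^p\,dt\le C\,\E\Psi(\pi_0),
\end{equation}
where $C=C(\alpha,d,m,K,p,h,T)$.
\end{theorem}

The space $B^{-\alpha/p}_{pp}$ of initial data is the one that appears for $L_p$-solutions of the model problem in \cite{MP}. The next theorem shows that $p_\alpha$ cannot be increased, even if only pathwise integrability is asked for.

\begin{theorem}\label{t3}
In \emph{(\ref{sig})} let $Z,Y$ be independent isotropic $\alpha$-stable processes in $\R^d$, $b=0$ and $\theta=\mathrm{Id}$. Let $X_0$ have a smooth density supported in $\{|x|\le1/4\}$, and let $u$ be the filtering density.

\emph{(a)} There is $\sigma=\sigma(x)\in C_0^\infty$ such that $\E\int_0^T|u(t)|_p^pdt=\infty$ for all $p\ge p^*_\alpha$.

\emph{(b)} There is a bounded nonrandom $\sigma(t,x)$, uniformly continuous in $x$ uniformly in $t$, such that \emph{(\ref{sig})} has a unique strong solution and almost surely $u\notin L_p(E)$ for all $p>p_\alpha$.
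\end{theorem}

\begin{corollary}\label{ckak}
\emph{(a)} Let $d=1$ or $\alpha\ge1/\sqrt2$, and let $p>1$. An estimate \emph{(\ref{main})} holds for every equation with uniformly continuous coefficients satisfying Assumption \emph{A} if and only if $p<1+(1+\alpha)/d$.

\emph{(b)} The Kakeya maximal conjecture in $\R^{d+1}$ is equivalent to the following statement. For all $\alpha\in(0,2)$, all uniformly continuous coefficients satisfying Assumption \emph{A}, and all nonrandom initial densities in $C_0^\infty(\R^d)$, the density of every solution belongs a.s.\ to $L_p(E)$ for $1<p<1+(1+\alpha)/d$.
\end{corollary}

\begin{remark}
For $d=2$, Wolff's bound $(K_{5/3})$ from \cite{Wo} extends Corollary \ref{ckak}(a) to $\alpha\ge1/3$. The proof of the conjecture in $\R^3$ given in the preprint \cite{OA}, which we do not use, would extend it to all $\alpha$. Our estimates apply to every solution; uniqueness is not considered here.
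\end{remark}

\section{Auxiliary results}

\subsection{The Kakeya exponent}

\begin{lemma}\label{lkak}
\emph{(i)} We have $1+\alpha/d\le p_\alpha\le p_\alpha^*$. Moreover, $\kappa(p)<\alpha$ for $p<p_\alpha$ and $\kappa(p)>\alpha$ for $p>p_\alpha$.

\emph{(ii)} For $p\ge1+1/d$, $(K_p)$ holds if and only if $\kappa(p)=d(p-1)-1$.

\emph{(iii)} If $(K_p)$ holds for $p=p_\alpha^*$, then $p_\alpha=p_\alpha^*$. If $p_\alpha=p^*_\alpha$ for all $\alpha\in(0,2)$, then $(K_{1+1/d})$ holds.
\end{lemma}

\begin{proof}
(i) H\"older's inequality gives $\kappa(p)\le d(p-1)$. Testing $\mathcal M_\delta$ on the indicator of a $\delta$-ball gives $\kappa(p)\ge d(p-1)-1$. Interpolation with the trivial bound in $L_\infty$ shows that $\kappa(p)/(p-1)$ is nondecreasing. These three facts imply (i).

(ii) By the standard duality \cite[Chapter 22]{Ma}, $(K_p)$ is equivalent to a bound with the same power of $\delta$ for the Kakeya maximal operator from $L_{p'}(\R^{d+1})$ to $L_{p'}(S^d)$. This operator assigns to a direction the largest average over a $\delta$-tube with that direction.

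We compare it with $\mathcal M_\delta$ by the projective map $(z,y)\mapsto(1/z,y/z)$, as in \cite{Ta}. This map is bi-Lipschitz on bounded parts of $\{1\le z\le2\}$. It sends the segment $\{(z,x+zv):1\le z\le2\}$ to $\{(s,v+sx):1/2\le s\le1\}$, which has direction $(1,x)$. Both operators are local and translation invariant. For $\mathcal M_\delta$ it is therefore enough to consider $|x|\le1$. For the Kakeya operator, using rotations as well, it is enough to consider functions supported in a small ball about $(3/4,0)$ and directions $(1,x)$ with $|x|\le1/2$. Only lines with $|v|\le1$ then matter. Thus the two operator norms have the same growth exponent.

(iii) If $\kappa(p^*_\alpha)=\alpha$, then $\kappa(p)<\alpha$ for $p<p^*_\alpha$ by the monotonicity of $\kappa(p)/(p-1)$. If $p_\alpha=p_\alpha^*$ for all $\alpha$, then $\kappa(1+1/d)<\alpha$ for all $\alpha$, so $\kappa(1+1/d)=0$.
\end{proof}

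\subsection{Poisson extensions}

Until the end of Section 5 we fix $\bar p<2+2/d$, an exponent $p\in(1,\bar p]$, and a probability measure
\[
F(dx,dv)=\rho(x)dx\,\gamma_x(dv)\quad\text{on }\R^d\times\{|v|\le K\},
\]
where $\rho\in L_p$ and $\gamma_x$ is a probability kernel. Constants may depend on $\alpha,d,m,K,\bar p$. They are \emph{independent of $p$ and $F$} unless we say otherwise.

Points of the upper half-space are written $\x=(x,r)$. We put $\nabla=(D,\partial_r)$, and $\Delta$ is the Laplacian in $\x$. The Poisson kernel is harmonic in $\x$ and satisfies
\begin{gather}
|\nabla^jP|\le C(j)r^{-j}P,\qquad -d\le r\partial_r\log P\le1,\label{P1}\\
P_{r'}(x')\le C(k)P_r(x)\quad\text{if }|x-x'|\le kr,\ \ 1/k\le r'/r\le k.\label{P2}
\end{gather}
Poisson integrals of nonnegative functions inherit these bounds. Set
\[
U(\x)=P_r*\rho(x),\qquad N(r)=\int U^p\,dx,\qquad I=|\rho|_p^p .
\]
The function $N$ decreases from $I$ to $0$. Hence $N(r)\le C(r)\Psi(\rho)$ for each $r>0$.

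For bounded $f(x)$ let $\hat f=P_r*(f\rho)/U$. For bounded $\phi(v)$ let $\bar\phi=\hat f$, where $f(x)=\int\phi\,d\gamma_x$. By (\ref{P1}), $|\nabla^j\hat f|\le C(j)r^{-j}\sup|f|$. This justifies the differentiations under the integral and the integrations by parts in $x$ below. Since $U$ and $U\hat f$ are harmonic,
\begin{equation}\label{harm}
\Delta\hat f=-2(\nabla U,\nabla\hat f)/U .
\end{equation}

Define
\[
\|g\|^2=\int_0^\infty\!\!\int U^p|g|^2\,dx\,\frac{dr}r,\qquad\Lambda=\|r\nabla U/U\|,\qquad\Gamma=\sup_\phi\|r\nabla\bar\phi\|,
\]
where the supremum is over $1$-Lipschitz $\phi$ with $|\phi|\le1$. The errors caused by the variation of $v$ will be measured by
\[
\mathcal E=(p-1)\Gamma\Lambda .
\]

Let $\w=(w,s)$ with $|w|\le k$ and $|s|\le3/4$. A change of variables, (\ref{P2}) and Minkowski's inequality give
\begin{equation}\label{shift}
\|g(\x-r\w)\|\le C(k)\|g\|,\qquad\|g(\x-r\w)-g(\x)\|\le C(k)|\w|\,\|r\nabla g\| .
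\end{equation}
We also use that a smooth convex function $n$ on $(0,\infty)$ with $n(\infty)=0$ satisfies
\begin{equation}\label{conv}
\int_0^\infty rn''dr=n(0+),\qquad\int_{r_1}^\infty rn''dr\le2n(r_1/2).
\end{equation}

\begin{lemma}\label{lU}
Let $U^*(\x)=\sup\{|\nabla^2U(\x')|:|\x'-\x|\le r/2\}$. Then:

\emph{(i)} $p(p-1)\Lambda^2=\int_0^\infty rN''dr=I$ and $p(p-1)\|1_{r>1}r\nabla U/U\|^2\le2N(1/2)$;

\emph{(ii)} $\|r^2U^*/U\|\le C\Lambda$;

\emph{(iii)} $\Lambda\le C\|rDU/U\|$.
\end{lemma}

\begin{proof}
(i) We have $N''=\int\Delta U^pdx=p(p-1)\int U^{p-2}|\nabla U|^2dx$ (cf.\ \cite[Chapter IV]{St}). Apply (\ref{conv}).

(ii) Since $\nabla U$ is harmonic, $rU^*(\x)$ is at most a constant times the mean of $|\nabla U|$ over $|\x'-\x|\le3r/4$. Use (\ref{P2}) and (\ref{shift}).

(iii) Since $U_{rr}=-\operatorname{div}_xDU$, the argument for (ii) gives $\|r^2U_{rr}/U\|\le C\|rDU/U\|$. Put $j(r)=\int U^{p-2}U_r^2dx$. Then $r^2j\le CN\to0$ at infinity. Also $r^2j\to0$ along a sequence $r\downarrow0$, because $rj$ is integrable. Integrating by parts,
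\[
\|rU_r/U\|^2=-\frac12\int_0^\infty r^2j'\,dr=-\iint r^2U^{p-2}U_rU_{rr}+\frac{2-p}2\iint r^2U^{p-3}U_r^3 .
\]
By the second bound in (\ref{P1}), the last term is at most
\[
\max\{1/2,\ d(\bar p-2)/2\}\,\|rU_r/U\|^2 .
\]
The factor is less than $1$, so $\|rU_r/U\|\le C\|r^2U_{rr}/U\|$. This proves (iii).
\end{proof}

\begin{lemma}\label{lgam}
\emph{(i)} If $|f|\le1$, then $\|r\nabla\hat f\|^2\le5I$ and $\|1_{r>r_1}r\nabla\hat f\|^2\le10N(r_1/2)$. In particular,
\[
\Gamma\le C\Lambda,\qquad\mathcal E\le C\sqrt{p-1}\,I .
\]
\emph{(ii)} Suppose that $|v-v_0(x)|\le\varepsilon$ $F$-a.e., where $|v_0|\le K$ and $v_0$ has Lipschitz constant $\ell$. Then $\mathcal E\le C\varepsilon I+C(\varepsilon,\ell)\Psi(\rho)$.
\end{lemma}

\begin{proof}
(i) Let $g=\hat f$. By (\ref{harm}) and Young's inequality,
\begin{align*}
\Delta\big[U^p(g^2+4)\big]&=p(p-1)U^{p-2}|\nabla U|^2(g^2+4)+4(p-1)U^{p-1}g(\nabla U,\nabla g)+2U^p|\nabla g|^2\\
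&\ge U^p|\nabla g|^2 .
\end{align*}
Apply (\ref{conv}) to $n(r)=\int U^p(g^2+4)dx\le5N(r)$. The last two bounds follow from Lemma \ref{lU}(i).

(ii) For $\phi$ as in the definition of $\Gamma$ we have $\bar\phi=\hat f_0+\hat f_1$, with $f_0=\phi(v_0)$ and $|f_1|\le\varepsilon$. By (i), $\|r\nabla\hat f_1\|^2\le5\varepsilon^2I$. Next,
\[
U\nabla\hat f_0(\x)=\int\nabla P_r(x-y)\,[f_0(y)-\hat f_0(\x)]\,\rho(y)\,dy .
\]
Inserting $f_0(x)$ in the bracket, we get $r|\nabla\hat f_0|\le C\,k_r*\rho/U\le C$, where $k_r(x)=P_r(x)\min(2,\ell|x|)$. Therefore
\[
\int U^p|r\nabla\hat f_0|^2dx\le C\int U^{p-1}k_r*\rho\,dx\le C|k_r|_1I\le C(\ell r)^{1/2}I .
\]
Use this for $r\le r_1=\min(1,\varepsilon^4/\ell)$, and use (i) for $r>r_1$. We obtain $\Gamma^2\le C\varepsilon^2I+C(\varepsilon,\ell)\Psi(\rho)$. Since $\mathcal E\le C\Gamma\sqrt I$, the claim follows.
\end{proof}

Now move each point $x$ to $x+zv$, and define
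\begin{gather*}
W(\x;z)=\int P_r(x-y-zv)\,F(dy,dv),\\
N(r,z)=\int W^pdx,\qquad L(r,z)=p\int U^{p-1}(W-U)\,dx .
\end{gather*}
The difference $N(r,z)-N(r)$ will describe an observed jump, and $L(r,z)$ an unobserved one. By convexity, $L(r,z)\le N(r,z)-N(r)$. Their common derivative at $z=0$ is
\[
a(r)=-p\int U^{p-1}\operatorname{div}_x(U\bar v)\,dx=(p-1)\int(\bar v,DU^p)\,dx .
\]

\begin{lemma}\label{la}
We have $|a(r)|\le CN(r)/r$ and $\int_0^\infty|a(r)|dr\le C\mathcal E$.
\end{lemma}

\begin{proof}
By (\ref{P1}), $|a|+r|a'|\le CN/r$. Hence $a(r)=\int_r^\infty(t-r)a''(t)dt$ and $\int|a|dr\le\frac12\int r^2|a''|dr$. We have $a''=(p-1)\int\Delta(\bar v,DU^p)dx$. One integration by parts gives
\[
a''=(p-1)\int\Big[(\Delta\bar v,DU^p)+2\sum_{i=1}^d(\nabla\bar v^i,\nabla\partial_iU^p)-(\operatorname{div}_x\bar v)\Delta U^p\Big]dx .
\]
By (\ref{harm}) and (\ref{P1}), the integrand is bounded by $CU^{p-1}|\nabla\bar v|(|\nabla U|/r+U^*)$. Apply the Cauchy--Schwarz inequality and Lemma \ref{lU}(ii).
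\end{proof}

\section{Jump terms. Case I: small jumps}

If $\gamma_x$ does not depend on $x$, then $W$ is an average of translates of $U$, and $N(r,z)\le N(r)$. We show that for $z\le Rr$ this inequality survives in general, up to errors controlled by $\mathcal E$. Put
\[
Q(r,z)=c_*(p-1)1_{z\le r/(4K)}\int U^{p-2}\big[z^2(\overline{v\otimes v}\,DU,DU)-C_*z^4(U^*)^2\big]dx,
\]
where the constants $c_*,C_*$ are fixed in the proof below, and
\[
\mathcal R(r,z)=\max\big\{0,\ N(r,z)-N(r)-za(r),\ L(r,z)-za(r)+Q(r,z)\big\}.
\]

\begin{proposition}\label{small}
There are $c_*,C_*>0$ such that for all $R\ge2$, $0<\eta\le1/(4R)$ and $0<\lambda\le R$,
\[
\int_0^\infty\mathcal R(r,\lambda r)\frac{dr}r\le\lambda^2\big(\eta^2I+C(R,\eta)\,\mathcal E\big).
\]
\end{proposition}

\begin{proof}
Let $z=\lambda r$. We write $C_1$ for constants that may depend on $R$ and $\eta$.

$1^0$. \emph{Smoothing in $v$.} Let $\zeta$ be a smooth radial probability density on $\R^{d+1}$, supported in the ball of radius $\eta$. For $\uu=(u,s)\in\R^{d+1}$ let $g_\uu=\bar\phi$ with $\phi(v)=\zeta(\uu-(v,0))$. Then $g_\uu=0$ unless $|\uu|\le2K$ and $|s|\le\eta$, and $\|r\nabla g_\uu\|\le C_1\Gamma$.

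For fixed $\x$, the map $\phi\mapsto\bar\phi(\x)$ is a probability law for $v$. The measure $g_\uu(\x)d\uu$ is the law of the sum of $(v,0)$ and an independent vector with density $\zeta$. Hence
\begin{equation}\label{mom}
\int g_{(u,s)}du=\zeta_0(s),\qquad\int ug_\uu\,d\uu=\bar v,\qquad\int(\uu,\nabla U)^2g_\uu\,d\uu\ge(\overline{v\otimes v}\,DU,DU).
\end{equation}
Here $\zeta_0$ is an even probability density on $[-\eta,\eta]$ that does not depend on $\x$.

Let a tilde denote evaluation at $\x-z\uu$. Since $z\eta\le r/4$, the mean value property of $P$ gives the exact formula
\begin{equation}\label{mv}
W(\x;z)=\int\tilde U\tilde g_\uu\,d\uu .
\end{equation}
Set $\mathsf m=\int\tilde g_\uu d\uu$ and $M=\int\tilde U^p\tilde g_\uu d\uu$. By (\ref{P2}), the ratios $\tilde U/U$ and $\tilde g_\uu/g_\uu$, and therefore $\mathsf m$, lie between $1/C_1$ and $C_1$. H\"older's inequality and Taylor's formula give
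\begin{align}
W^p\le\mathsf m^{p-1}M\le M&+(p-1)U^p(\mathsf m-1)\notag\\
&+C_1(p-1)U^p|\mathsf m-1|\big(|\mathsf m-1|+|M/U^p-1|\big).\label{nl}
\end{align}
From (\ref{mv}) and the definition of $H$ we also have
\begin{equation}\label{lin}
pU^{p-1}(W-U)=M-U^p+(p-1)U^p(\mathsf m-1)-\int H(\tilde U,U)\tilde g_\uu\,d\uu .
\end{equation}

$2^0$. \emph{The error terms.} Translating $x$ and using (\ref{mom}), we find
\[
\int(M-U^p)\,dx=\int[N(r-zs)-N(r)]\zeta_0(s)\,ds\ge0 .
\]
The first order term in $s$ vanishes, and $\int rN''dr=I$. By Taylor's formula, the $dr/r$ integral of this expression is at most $\lambda^2\eta^2I$.

Applying (\ref{shift}) to $g_\uu$ and $\log U$, we get
\[
\|\mathsf m-1\|\le C_1\lambda\Gamma,\qquad\|M/U^p-1\|\le C_1\lambda(\Gamma+\Lambda)\le C_1\lambda\Lambda .
\]
So the $dx\,dr/r$ integral of the last term of (\ref{nl}) is at most $C_1\lambda^2\mathcal E$.

By (\ref{mom}), $\int g_\uu(x,r-zs)d\uu=1$. Thus
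\[
\mathsf m-1=-z\int_0^1\!\!\int\big(u,Dg_\uu(x-tzu,r-zs)\big)d\uu\,dt .
\]
Multiply by $U^p$ and integrate by parts in $x$. The second identity in (\ref{mom}) gives
\begin{multline*}
(p-1)\int U^p(\mathsf m-1)dx-za(r)\\
=(p-1)z\int_0^1\!\!\iint(u,DU^p)\big[g_\uu(x-tzu,r-zs)-g_\uu(\x)\big]dx\,d\uu\,dt .
\end{multline*}
By (\ref{shift}) and the Cauchy--Schwarz inequality, the $dr/r$ integral of the absolute value of this expression is at most $C_1\lambda^2\mathcal E$.

$3^0$. \emph{The negative term.} Let $z\le r/(4K)$. Then $z|\uu|\le r/2$. With constants independent of $R$ and $\eta$, we have $\tilde g_\uu\ge cg_\uu$ and
\[
H(\tilde U,U)\ge c(p-1)U^{p-2}(\tilde U-U)^2\ge c(p-1)U^{p-2}\big[\tfrac12z^2(\uu,\nabla U)^2-Cz^4(U^*)^2\big].
\]
By (\ref{mom}), $\iint H(\tilde U,U)\tilde g_\uu\,d\uu\,dx\ge Q(r,z)$ for suitable $c_*,C_*$. For $z>r/(4K)$ this inequality is trivial.

Integrating (\ref{nl}) and (\ref{lin}) in $x$, we see that $\mathcal R$ is bounded by the sum of the three errors estimated in $2^0$.
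\end{proof}

\section{Jump terms. Case II: large jumps}

\begin{proposition}\label{large}
For $\lambda\ge2$ let $\Theta(\lambda)=\int_0^\infty[N(r,\lambda r)-N(r)]_+\,dr/r$.

\emph{(i)} If $p\le2$, then $\Theta(\lambda)\le C\lambda^{d(p-1)}(\log\lambda)\,I$.

\emph{(ii)} If $\kappa>\kappa(p)$, then $\Theta(\lambda)\le C(p,\kappa)\lambda^\kappa I$.
\end{proposition}

\begin{proof}
$1^0$. \emph{Reduction.} Put $W_r=W(\cdot,r;\lambda r)$ and
\[
J(r)=|W_r|_p^p-|P_{(\lambda-1)r}*W_r|_p^p=N(r,\lambda r)-N(\lambda r,\lambda r)\ge0 .
\]
Since $N$ decreases,
\[
N(r,\lambda r)-N(r)\le J(r)+[N(\lambda r,\lambda r)-N(\lambda r)]_+ .
\]
The $dr/r$ integral of the last term does not depend on $\lambda$. It is at most $CI$ by Proposition \ref{small} and Lemmas \ref{lgam}(i) and \ref{la}. It remains to estimate $\int J\,dr/r$.

For every function $\psi\ge0$,
\begin{equation}\label{gap}
J(r)\le\iint P_{(\lambda-1)r}(x-y)H(W_r(y),\psi(x))\,dy\,dx ,
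\end{equation}
because the right side equals $J(r)+\int H(P_{(\lambda-1)r}*W_r,\psi)dx$. We also use that if $0\le n(r)\le n_0$, $0<k_1<k_2$, and $n(k_1r)\ge n(k_2r)$ for all $r$, then
\begin{equation}\label{fru}
\int_0^\infty[n(k_1r)-n(k_2r)]\frac{dr}r\le n_0\log\frac{k_2}{k_1}.
\end{equation}

Take a smooth radial probability density $\zeta$ on $\R^{d+1}$ supported in the ball of radius $1/2$. For $\w=(w,s)$ in $V=\{|w|\le2K\lambda,\ |s|\le1/2\}$ let
\[
\rho_\w(x)=\rho(x)\int\zeta(\w-(\lambda v,0))\gamma_x(dv),\qquad U_\w(x,r)=P_r*\rho_\w(x).
\]
Write $\av G=\int_VG\,d\w$. Then $|V|\le C\lambda^d$, $\av{\rho_\w}=\rho$ and $0\le\rho_\w\le C\rho$. As in (\ref{mv}),
\begin{equation}\label{mv2}
W_r(x)=\int_VU_\w(x-rw,r-rs)\,d\w .
\end{equation}

$2^0$. \emph{Proof of} (i). For $p\le2$ the function $H$ is jointly convex. This well-known fact follows from Taylor's formula and the convexity of $(a_0,a_1)\mapsto a_0^{p-2}a_1^2$ on $(0,\infty)\times\R$. Also, $H$ is homogeneous of degree $p$. Take $\psi=P_{(\lambda-1)r}*W_r$ in (\ref{gap}) and apply Jensen's inequality in $\w$:
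\[
J(r)\le|V|^{p-1}\int_V\big[|U_\w(\cdot,(1-s)r)|_p^p-|U_\w(\cdot,(\lambda-s)r)|_p^p\big]d\w .
\]
Now use (\ref{fru}) and $\int_V|\rho_\w|_p^pd\w\le CI$.

$3^0$. \emph{A weighted Kakeya inequality.} In the rest of the proof constants may depend on $p$ and $\kappa$. Choose $\kappa_1\in(\kappa(p),\kappa)$ and $\vartheta\in(0,1)$ with $d(1-\vartheta)<\kappa-\kappa_1$.

For $\Xi(y,\w)\ge0$ put $\mathcal T_r\Xi(y)=\int_V\Xi(y-rw,\w)d\w$. Fix $\tau>0$. Measure $r$ in units of $4\tau$ and $y$ in units of $8K\lambda\tau$. Duality and the bound for $\mathcal M_\delta$ with $\delta=1/(8K\lambda)$ give
\[
\frac1\tau\int_{4\tau}^{8\tau}|\beta_\tau*\mathcal T_r\Xi|_p^p\,dr\le C\lambda^{\kappa_1}|\av\Xi|_p^p .
\]
Fix $x$ and let $\Pi(y)=P_{\lambda\tau}(x-y)$. By (\ref{P2}), $P_\tau\le CP_\tau*\beta_\tau$ and $\Pi*P_\tau\le C\Pi$. Moreover, $\Pi$ changes by a bounded factor over distances of order $\lambda\tau$. Hence, for $r\in[4\tau,8\tau]$, Jensen's inequality gives
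\[
\int\Pi\,(P_\tau*\mathcal T_r\Xi)^pdy\le C\int\Pi\,(\beta_\tau*\mathcal T_r\Xi)^pdy\le C|\beta_\tau*\mathcal T_r(\Pi^{1/p}\Xi)|_p^p .
\]
The same holds with $1$ in place of $p$. Therefore
\begin{equation}\label{wk}
\begin{gathered}
\int\Pi\,P_\tau*\mathcal T_r\Xi\,dy\le C\int\Pi\av\Xi\,dy,\\
\frac1\tau\int_{4\tau}^{8\tau}\!\!\int\Pi\,(P_\tau*\mathcal T_r\Xi)^pdy\,dr\le C\lambda^{\kappa_1}\int\Pi\av\Xi^pdy .
\end{gathered}
\end{equation}

$4^0$. \emph{Subtracting the local mean.} With $x,\tau$ still fixed, let
\[
G_1(y,\w)=U_\w(y,\tau),\qquad G_0(\w)=\int\Pi\,G_1\,dy=U_\w(x,(1+\lambda)\tau).
\]
Put $\psi=\av{G_0}$ and $\Xi=(\sqrt{G_1}-\sqrt{G_0})^2$. For $r\in[4\tau,8\tau]$, formula (\ref{mv2}) represents $W_r(y)$ as the integral of $G_1(y',\w)$ against the measure
\[
P_{r-rs-\tau}(y-rw-y')\,dy'\,d\w .
\]
The integral of $G_0$ against this measure is $\psi$. Since $r-rs-\tau\in[\tau,11\tau]$, the triangle inequality in $L_2$ gives
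\[
\big(\sqrt{W_r}-\sqrt\psi\big)^2\le CP_\tau*\mathcal T_r\Xi .
\]
We have the elementary bound
\[
H(a_1,a_0)\le Ca_0^{p-1}(\sqrt{a_1}-\sqrt{a_0})^2+C|\sqrt{a_1}-\sqrt{a_0}|^{2p}.
\]
Combining these with (\ref{wk}) and $\av\Xi\le\av{G_0+G_1}$, we obtain
\begin{equation}\label{loc}
\frac1\tau\int_{4\tau}^{8\tau}\!\!\int\Pi\,H(W_r,\psi)\,dy\,dr\le C\lambda^{\kappa_1}\int\Pi\,\av{G_0+G_1}^{p-1}\av\Xi\,dy .
\end{equation}

$5^0$. \emph{Summation over scales.} For $G(\w)\ge0$ define
\[
\mathcal B(G)=C_2|V|^{1-\vartheta}\av G^p-\av G^{p-\vartheta}\av{G^\vartheta},
\]
where $C_2\ge1$ is chosen below. Since $\av{G^\vartheta}\le|V|^{1-\vartheta}\av G^\vartheta$, we have $\mathcal B\ge0$.

Fix $y$, and let $\dot G=G_1-G_0$ and $G=G_0+t\dot G$ for $t\in[0,1]$. We discard those $\w$ for which $\rho_\w=0$ a.e. By (\ref{P2}), $G_1/G_0$ is then bounded above and below in $\w$, so $\mathcal B(G)$ is smooth in $t$. Differentiating twice and applying Young's inequality to the mixed term,
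\[
-\frac{d^2}{dt^2}\big[\av G^{p-\vartheta}G^\vartheta\big]\ge\frac{\vartheta(1-\vartheta)}2\av G^{p-\vartheta}G^{\vartheta-2}\dot G^2-C\av G^{p-\vartheta-2}G^\vartheta\av{\dot G}^2 .
\]
Integrate in $\w$. For large $C_2$, the last term is absorbed by the second derivative of $C_2|V|^{1-\vartheta}\av G^p$. Since $G\le C\av G$, we get
\[
\frac{d^2}{dt^2}\mathcal B(G)\ge c\av G^{p-1}\av{\dot G^2/G}.
\]
For $t\in[1/4,3/4]$ the right side is at least $c\av{G_0+G_1}^{p-1}\av\Xi$. The first derivative at $t=0$ is linear in $\dot G$, so its integral against $\Pi\,dy$ vanishes. Taylor's formula yields
\begin{equation}\label{bell}
\int\Pi\,\av{G_0+G_1}^{p-1}\av\Xi\,dy\le C\Big[\int\Pi\,\mathcal B(G_1)\,dy-\mathcal B(G_0)\Big].
\end{equation}

Let $n(\tau)=\int\mathcal B(U_\cdot(x,\tau))dx$. Then $0\le n\le C\lambda^{d(1-\vartheta)}I$. Integrate (\ref{loc}) and (\ref{bell}) in $x$. Since $P_{(\lambda-1)r}\le CP_{\lambda\tau}$, inequality (\ref{gap}) gives
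\[
\frac1\tau\int_{4\tau}^{8\tau}J(r)\,dr\le C\lambda^{\kappa_1}\big[n(\tau)-n((1+\lambda)\tau)\big].
\]
Integrating against $d\tau/\tau$ and using (\ref{fru}), we conclude that
\[
\int_0^\infty J(r)\frac{dr}r\le C\lambda^{\kappa_1+d(1-\vartheta)}\log(1+\lambda)\,I\le C\lambda^\kappa I .\qedhere
\]
\end{proof}

\section{General model}

Let $\mathsf C$ be the compact set of triples $(b,\theta,\sigma)$ satisfying A(i). First we fix measures $\nu^1,\nu^2$ satisfying A(ii) and a probability measure $\mathsf F$ on $\R^d\times\mathsf C$. We assume that the first marginal of $\mathsf F$ has a density $\rho\in L_p$, and that A(iii) holds $\mathsf F$-a.e.

Sections 3--5 apply to the law of $(x,v)$ under $\mathsf F$ for $v=b$, $\theta e$ or $\sigma e$, where $|e|=1$. We indicate the choice by a subscript. For $y=ze$, $z>0$, we write $N_{\sigma y}(r)=N_{\sigma e}(r,z)$ and $a_{\sigma y}=za_{\sigma e}$, and similarly for $\theta$, $L$ and $Q$. Note that $a_{\sigma y}$ is linear in $y$. We call $v$ \emph{principal} if $v=\theta e$ or $v=\sigma e$, or if $\alpha=1$ and $v=b$. Define
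\[
\mathcal G(r)=a_b+\int\big[L_{\theta y}-\chi(y)a_{\theta y}\big]\nu^1(dy)+\int\big[N_{\sigma y}-N-\chi(y)a_{\sigma y}\big]\nu^2(dy).
\]

\begin{proposition}\label{gen}
Assume one of the following.

\emph{(a)} The exponent $p=p(\alpha,d,m,K)\in(1,1+\alpha/(2d)]$ is sufficiently close to $1$.

\emph{(b)} We have $1<p<p_\alpha$, and every principal $v$ satisfies the hypothesis of Lemma \ref{lgam}\emph{(ii)}, with a common $\ell$ and a sufficiently small $\varepsilon=\varepsilon(\alpha,d,m,K,p)$.

Then
\[
\int_0^1r^{\alpha-1}\mathcal G(r)_+\,dr\le CI,\qquad\int_0^1r^{\alpha-1}\mathcal G(r)\,dr\le-cI+C\Psi(\rho).
\]
The constants depend only on $\alpha,d,m,K$, and in case \emph{(b)} also on $p,\ell$.
\end{proposition}

\begin{proof}
In case (a) take $\bar p=1+\alpha/(2d)<2$ and $\kappa=3\alpha/4$. In case (b) take $\bar p=p$, which is less than $1+3/d\le2+2/d$, and any $\kappa\in(\kappa(p),\alpha)$. In both cases Proposition \ref{large} gives $\Theta(\lambda)\le C\lambda^\kappa I$. In case (a) this constant does not depend on $p$.

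Let $\mathcal E_*$ be the supremum of $\mathcal E_v$ over principal $v$. Let $R\ge2$, $\eta\le1/(4R)$ and $\lambda_0\le1/(4K)$. By A(ii), the vectors
\[
y^i_r=\int\big(1_{|y|\le Rr}-\chi(y)\big)y\,\nu^i(dy)
\]
satisfy $|y^i_r|\le C(R)r^{1-\alpha}$ for $r\le1$. Replace $\chi$ by $1_{|y|\le Rr}$ in $\mathcal G$, and use $L\le N(r,z)-N(r)$ and A(ii). This gives
\begin{align*}
\mathcal G(r)\le{}&|a_b|+|a_{\theta y_r^1}|+|a_{\sigma y^2_r}|-\int_{|y|\le\lambda_0r}Q_{\theta y}\,\nu^1(dy)\\
&+\int\sum_{v=\theta e,\,\sigma e}\Big\{\int_0^{Rr}\mathcal R_v(r,z)\frac{dz}{z^{1+\alpha}}+\int_{Rr}^\infty[N_v(r,z)-N(r)]_+\frac{dz}{z^{1+\alpha}}\Big\}\Sigma(de).
\end{align*}
We integrate each term against $r^{\alpha-1}dr$ over $(0,1)$.

In the second line substitute $z=\lambda r$. By Propositions \ref{small} and \ref{large}, its contribution is at most
\[
C(\eta^2R^{2-\alpha}+R^{\kappa-\alpha})I+C(R,\eta)\mathcal E_* .
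\]

Expand $y^i_r$ in a fixed basis of $\R^m$. By Lemma \ref{la}, the two terms containing $y^i_r$ contribute at most $C(R)\mathcal E_*$. So does $|a_b|$ if $\alpha=1$. If $\alpha>1$, Lemmas \ref{la} and \ref{lgam}(i) bound the contribution of $|a_b|$ by $Cr_1^{\alpha-1}I+C(r_1)\Psi(\rho)$, for any $r_1\in(0,1)$.

By A(ii) and Lemma \ref{lU}, the term with $Q$ is absolutely integrable, with bound $CI$. This proves the first assertion. By A(ii), A(iii) and Lemma \ref{lU},
\begin{align*}
\int_0^1r^{\alpha-1}\!\int_{|y|\le\lambda_0r}\!Q_{\theta y}\,\nu^1(dy)\,dr
&\ge c(p-1)\lambda_0^{2-\alpha}\big[\|1_{r<1}rDU/U\|^2-C\lambda_0^2\Lambda^2\big]\\
&\ge c_0I-C\Psi(\rho),
\end{align*}
once $\lambda_0$ is fixed small enough. The constant $c_0>0$ does not depend on $R$, $\eta$ or $p\in(1,\bar p]$.

Choose $R$ large, and then $\eta$ and $r_1$ small, so that the positive multiples of $I$ above add up to at most $c_0I/2$. Finally, make $C(R,\eta)\mathcal E_*\le c_0I/4+C\Psi(\rho)$. In case (a) we do this by taking $p-1$ small in Lemma \ref{lgam}(i). In case (b) we take $\varepsilon$ small in Lemma \ref{lgam}(ii).
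\end{proof}

\subsection{Proof of Theorems \ref{t1} and \ref{t2} and Corollary \ref{cito}}

$1^0$. In all three statements there is a predictable probability kernel $\mathsf F_t$ on $\R^d\times\mathsf C$ such that
\begin{equation}\label{rel}
d\pi_t(\varphi)=\mathsf F_t(A_t\varphi)\,dt+\int\mathsf F_t\big(\varphi(x+\sigma y)-\varphi(x)\big)\,q(dt,dy).
\end{equation}
Here $A_t\varphi$ is regarded as a function of $(x,b,\theta,\sigma)$. For almost all $(t,\omega)$, the first marginal of $\mathsf F_t$ is $\pi_{t-}$, and A(iii) holds $\mathsf F_t$-a.e.

For a solution of (\ref{zak}), $\mathsf F_t$ is the image of $\pi_{t-}$ under $x\mapsto(x,(b,\theta,\sigma)(t,x))$.

In Corollary \ref{cito} we use the filtration $\mathbb F^Y$, and $q$ is the compensated jump measure of $Y$. We take the c\`adl\`ag version of $\pi$ (see \cite{Yor}), and let $\mathsf F_t$ be the predictable projection of the unit mass at $(X_{t-},b_t,\theta_t,\sigma_t)$. Equation (\ref{rel}) is then the usual filtering equation. To check it, recall that every element of $L_2(\mathcal F_t^Y)$ is a constant plus a stochastic integral with respect to $q$. Such an integral is an $\mathbb F$-martingale orthogonal to the compensated jumps of $Z$. By It\^o's formula, $\varphi(X_t)$ and the integrated right side of (\ref{rel}) have the same inner product with every such element.

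$2^0$. Let $\rho_t=\beta_{1/n}*\pi_t$, so that $|\rho_t|_p\le C(n)$. Let $\mathsf F^n_t$ be the convolution of $\mathsf F_t$ with $\beta_{1/n}$ in $x$. Define $U_t,N_t$ from $\rho_t$, and $W,\mathcal G_t$ from $\mathsf F_t^n$.

Use (\ref{rel}) with $\varphi=(P_r*\beta_{1/n})(x-\cdot)$. The semimartingale $U_t(x,r)=\pi_t(\varphi)$ is bounded and positive, and so are its left limits. At a jump with mark $y$ it moves to $W_{\sigma y}(x,r)$. Apply It\^o's formula to $U_t^p$. The martingale part is square integrable, because its integrand is bounded by $C(r)(|y|\wedge1)$. Taking expectations and integrating in $x$, we get
\[
\E N_t(r)=\E N_0(r)+\E\int_0^t\mathcal G_s(r)\,ds .
\]
Fubini's theorem applies here. Indeed, by (\ref{P1}) and (\ref{P2}), the $L_1(dx)$-norms of the $\nu^i$-integrands are at most $C(r)|y|^2$ for $|y|\le1$, and at most $C(r)(1+\chi(y)|y|)$ for $|y|>1$.

$3^0$. For Theorem \ref{t1} and Corollary \ref{cito} we use case (a) of Proposition \ref{gen}.

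For Theorem \ref{t2}, let $v(t,\cdot)$ be principal and put $v_0=\beta_h*v(t,\cdot)$. Then $v_0$ has Lipschitz constant $\ell=C/h$, and $|v-v_0|\le\varepsilon$. Hence $|v-v_0(x)|\le2\varepsilon$ holds $\mathsf F^n_t$-a.e.\ as soon as $\ell/n\le\varepsilon$. So case (b) applies if $\varepsilon$ is small.

In both cases, integration against $r^{\alpha-1}dr$ gives
\[
\E\Psi(\rho_t)+c\,\E\int_0^t|\rho_s|_p^p\,ds\le\E\Psi(\pi_0)+C\int_0^t\E\Psi(\rho_s)\,ds .
\]
The bound on $\mathcal G_+$ justifies the change in the order of integration. Since $\Psi(\rho_s)\le C(n)$, Gronwall's lemma gives (\ref{main}) for $\rho_t$, with a constant independent of $n$.

Let $n\to\infty$. Whenever $\liminf_n|\beta_{1/n}*\pi_t|_p$ is finite, weak compactness shows that $\pi_t$ has a density whose $L_p$-norm is at most this limit. Fatou's lemma now gives (\ref{main}). In case (a) we have $\Psi(\pi_0)\le C$, which proves Theorem \ref{t1}, and hence the existence of the density in Theorem \ref{t2} as well.

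The last assertion of Corollary \ref{cito} follows from H\"older's inequality and the identity $\E\int f(t,X_t)dt=\E\iint fu\,dx\,dt$. \qed

\section{Sharpness of the exponent}

We now prove Theorem \ref{t3}. All our coefficients have the form $\sigma(t,x)y=v(t,x)y_1$ with $|v|\le1$. The first coordinate $Y^1$ has L\'evy measure $c|z|^{-1-\alpha}dz$, and the density $u$ exists by Theorem \ref{t1}.

For each stopping time $S$ and all $\tau,h>0$,
\begin{equation}\label{exit}
\PP\Big(\sup_{S\le t\le S+\tau}|X_t-X_S|>h\,\Big|\,\mathcal F_S\Big)\le C\tau h^{-\alpha},
\end{equation}
with $C$ independent of $v$. To see this, remove the jumps of $Z$ and $Y$ larger than $h$ and apply Doob's inequality to the rest. We fix $c_1\in(0,T/2)$ with $Cc_1\le1/4$.

\subsection{Proof of Theorem \ref{t3}(a)}

Take $v\in C_0^\infty$ with $v(x)=-x$ for $|x|\le1/2$. Let $S$ be the first time at which $Y^1$ has a jump in $[1/2,1)$, and write this jump as $1-r$. By (\ref{exit}), there is $t_0\in(0,T/2)$ such that
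\[
\PP(|X_{t-}|\le1/2,\ S\ge t)\ge1/2\quad\text{for }t\le t_0 .
\]
If $|X_{S-}|\le1/2$, then $|X_S|\le r$. In that case, with conditional probability at least $3/4$, we have $|X_t|\le2r$ on $[S,S+c_1r^\alpha]$.

Consider the $\mathbb F^Y$-progressive field
\[
f(t,x)=1_{S\le t_0}\,1_{S<t\le S+c_1r^\alpha}\,1_{|x|\le2r}\,\frac{r^{-1-\alpha}}{\log(1/r)} .
\]
For $p=p^*_\alpha$ we have $(1+\alpha)p'=d+1+\alpha$. The compensation formula gives
\[
\E\int_0^Tf(t,X_t)dt\ge c\int_0^{1/2}\frac{dr}{r\log(1/r)}=\infty,\qquad
\E\int_Ef^{p'}\le C\int_0^{1/2}\frac{dr}{r\log^{p'}(1/r)}<\infty .
\]
By H\"older's inequality, $\E\int_Eu^{p^*_\alpha}=\infty$. For larger $p$ use $u^{p_\alpha^*}\le u+u^p$. \qed

\subsection{Proof of Theorem \ref{t3}(b)}

We first turn a lower bound for $\mathcal M_\delta$ into a periodic vector field. Functions and sets on the torus $\mathbf T^d=\R^d/\mathbf Z^d$ are regarded as periodic on $\R^d$.

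\begin{lemma}\label{conf}
Let $0<\kappa<\kappa(p)$. There are arbitrarily small $\delta$ for which one can find a set $\mathcal A\subset\mathbf T^d$, a Lipschitz field $v$ on $\mathbf T^d$ with $|v|\le1$, and a bounded Borel $f\ge0$ on $[1,2]\times\mathbf T^d$, with the following properties:

\emph{(i)} $|\mathcal A|\ge c$ and $\int_1^2\int_{\mathbf T^d}f^{p'}dx\,dz\le C\delta^{\kappa p'/p}$, with $c,C$ independent of $\delta$;

\emph{(ii)} for $x\in\mathcal A$, the field $v$ is constant within distance $\delta$ of $x$, and
\[
\int_1^2\inf_{|x'|\le2\delta}f(z,x+zv(x)+x')\,dz\ge1 .
\]
\end{lemma}

\begin{proof}
Let $\kappa<\kappa_1<\kappa(p)$. For arbitrarily small $\delta$ there is a bounded $f_0\ge0$ of unit $L_{p'}$-norm with $|\mathcal M_\delta f_0|_{p'}\ge\delta^{-\kappa_1/p}$. By locality we may take it supported, in $x$, in a unit cube. Then $\mathcal M_\delta f_0\le C\delta^{-d}$, and $\mathcal M_\delta f_0$ vanishes outside a ball of fixed radius. Choose one of the $O(\log(1/\delta))$ dyadic levels above $1$ and divide $f_0$ by it. In this way we arrange that
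\[
\iint f_0^{p'}\le\delta^{\kappa p'/p}|\mathcal A_0|,\qquad\mathcal A_0=\{\mathcal M_\delta f_0>1\}.
\]

Extend $f_0$ periodically. The image of $\mathcal A_0$ in $\mathbf T^d$ has measure at least $c|\mathcal A_0|$. Averaging over independent uniform translations, we find at most $C/|\mathcal A_0|$ translates of this image that cover half of $\mathbf T^d$. Let $f_1$ be the maximum of the corresponding translates of $f_0$. Then $\iint f_1^{p'}\le C\delta^{\kappa p'/p}$, and the set $\mathcal A_1=\{\mathcal M_\delta f_1>1\}$ has measure at least $1/2$ in $\mathbf T^d$.

Let $\{x_i\}$ be a maximal $6\delta$-separated subset of $\mathcal A_1$. It has at least $c\delta^{-d}$ points. Choose $|v_i|\le1$ for which the integral in the definition of $\mathcal M_\delta f_1(x_i)$ exceeds $1$. Let $v$ be a Lipschitz field with $|v|\le1$ that equals $v_i$ within distance $2\delta$ of $x_i$. Take for $\mathcal A$ the union of the $\delta$-balls about the $x_i$, and put $f=4^d\beta_{4\delta}*f_1$.
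\end{proof}

\begin{lemma}\label{block}
Let $p>p_\alpha$, $0<\epsilon<1$ and $0\le t'<t''\le T$. One can define $\sigma$ on $[t',t'')$, uniformly Lipschitz in $x$ and with $|\sigma|\le\epsilon$, so that
\[
\PP\Big(\int_{t'}^{t''}|u(t)|_p^pdt\ge1/\epsilon\Big)\ge1-\epsilon .
\]
This holds for any values of $\sigma$, bounded by $1$, at other times.
\end{lemma}

\begin{proof}
Fix $\kappa\in(\alpha,\kappa(p))$. By (\ref{exit}) there is $\varrho$, independent of $\sigma$, such that $\PP(|X_t|>\varrho)\le\epsilon/6$ for $t\le T$. Take $\delta,\mathcal A,v,f$ from Lemma \ref{conf}. Let $\ell\le1/4$, and set $h=\delta\ell$ and $\tau=c_1h^\alpha$. We use only those $\ell$ for which $n=(t''-t')/(2\tau)$ is an integer. We shall choose $\delta$ small first, and then $\ell$.

Let $\psi:\R\to\mathbf T^d$ be a $\tau$-periodic Borel map that takes the uniform distribution on a period to the uniform distribution on $\mathbf T^d$. Define
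\[
\sigma(t,x)y=\epsilon\,v(x/\ell-\psi(t))\,y_1 .
\]
Put $t_k=t'+2k\tau$. For $0\le k<n$, let $S_k$ be the first time after $t_k$ at which $Y^1$ has a jump of size $\ell z_k/\epsilon$ with $z_k\in[1,2]$. Such jumps occur at rate $c(\epsilon/\ell)^\alpha$. Hence $\PP(S_k\le t_k+\tau\,|\,\mathcal F_{t_k})\le C\delta^\alpha\le1/4$. Define
\[
f_k(t,x)=1_{S_k\le t_k+\tau}\,1_{S_k<t\le S_k+\tau}\,1_{|x|\le\varrho+1}\,f\big(z_k,x/\ell-\psi(S_k)\big).
\]
These fields are $\mathbb F^Y$-progressive and have disjoint supports in time.

Suppose that $|X_{t_k}|\le\varrho$, that $S_k\le t_k+\tau$, and that $x^*=X_{t_k}/\ell-\psi(S_k)$ lies in $\mathcal A$. Suppose also that $X$ stays within $h$ of its starting point on each of $[t_k,S_k)$ and $[S_k,S_k+\tau]$. Then the jump of $X$ at $S_k$ equals $\ell z_kv(x^*)$. On the second interval $|X_t|\le\varrho+1$, and $X_t/\ell-\psi(S_k)$ is within $2\delta$ of $x^*+z_kv(x^*)$.

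The set of $t\in[t_k,t_k+\tau]$ with $X_{t_k}/\ell-\psi(t)\in\mathcal A$ has measure $|\mathcal A|\tau$. By (\ref{exit}), the compensation formula and Lemma \ref{conf},
\[
\E\Big[\int f_k(t,X_t)dt\,\Big|\,\mathcal F_{t_k}\Big]\ge c\,\tau^2(\epsilon/\ell)^\alpha1_{|X_{t_k}|\le\varrho}=c_2\tau(\epsilon\delta)^\alpha1_{|X_{t_k}|\le\varrho}.
\]
Let $\xi_k=\iint f_ku\,dx\,dt$. This variable is $\mathcal F^Y_{t_{k+1}}$-measurable, $0\le\xi_k\le\tau\sup f$, and
\[
\E[\xi_k\,|\,\mathcal F^Y_{t_k}]\ge c_2\tau(\epsilon\delta)^\alpha\,\pi_{t_k}(|x|\le\varrho).
\]
By Markov's inequality, $n^{-1}\sum_k\pi_{t_k}(|x|\le\varrho)\ge1/2$ with probability at least $1-\epsilon/3$. The martingale sum $\sum_k(\xi_k-\E[\xi_k|\mathcal F^Y_{t_k}])$ has variance at most $T\tau\sup f^2$, which tends to zero with $\ell$. So for small $\ell$, with probability at least $1-2\epsilon/3$,
\[
\sum_k\xi_k\ge c_2(t''-t')(\epsilon\delta)^\alpha/8 .
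\]

On the other hand, Lemma \ref{conf}(i) gives
\[
\E\int_E\Big(\sum_kf_k\Big)^{p'}\le Cn\tau^2\ell^{-\alpha}(\varrho+1)^d\delta^{\kappa p'/p}\le CT(\varrho+1)^d\delta^{\alpha+\kappa p'/p}.
\]
By Markov's and H\"older's inequalities, with probability at least $1-\epsilon$,
\[
\int_{t'}^{t''}|u(t)|_p^pdt\ge c_3\,\delta^{\alpha-\kappa},
\]
where $c_3>0$ does not depend on $\delta$ or $\ell$. Since $\kappa>\alpha$, it remains to take $\delta$ small.
\end{proof}

To prove Theorem \ref{t3}(b), apply Lemma \ref{block} on the intervals $[T-2^{1-j}T,\,T-2^{-j}T)$, $j\ge1$, with $\epsilon=2^{-j}$ and exponent $p_j=p_\alpha+1/j$. Put $\sigma(T,\cdot)=0$.

The resulting $\sigma$ is Lipschitz in $x$ on each interval, and its size tends to zero as $j\to\infty$. It is therefore uniformly continuous in $x$, uniformly in $t$. Equation (\ref{sig}) has a unique strong solution on $[0,T)$, which extends to $T$ because the coefficients are bounded.

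By the Borel--Cantelli lemma, almost surely $\int_Eu^{p_j}\ge2^j$ for all large $j$. If $p>p_\alpha$, then $u^{p_j}\le u+u^p$ for large $j$. Hence $\int_Eu^p=\infty$. \qed

\subsection{Proof of Corollary \ref{ckak}}

(a) For $d=1$, $(K_p)$ holds for all $p\ge2$ by C\'ordoba's theorem \cite{Co}. In every dimension it holds for
\[
p\ge1+\frac1{(2-\sqrt2)\,d}=1+\frac{1+1/\sqrt2}{d},
\]
by Theorem 1.2 of Hickman, Rogers and Zhang \cite{HRZ} and the discussion following it. So in both cases of (a), Lemma \ref{lkak}(iii) gives $p_\alpha=p_\alpha^*$. Now apply Theorems \ref{t2} and \ref{t3}(a).

(b) By Theorems \ref{t2} and \ref{t3}(b), the statement about densities holds if and only if $p_\alpha=p_\alpha^*$ for all $\alpha\in(0,2)$. By Lemma \ref{lkak}(iii), this is equivalent to the Kakeya maximal conjecture in $\R^{d+1}$. \qed

\end{document}
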